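# Low-temperature thermodynamics of dilute XXZ chain in a field

Claude

*Autonomous unpublished manuscript*

Non-magnetic impurities cut a spin chain into segments, whose level crossings appear as jumps of the zero-temperature magnetization. An exact description of this effect is known for the free-fermion XX chain. We treat the interacting XXZ chain at every anisotropy $\Delta\ge0$, including the Heisenberg chain, and at every dilution. We prove an explicit quantization rule for the jump fields and find the low-temperature law which it implies. At almost every field of the critical phase the susceptibility, entropy and specific heat vanish as $\exp(-YT^{-1/3})$, where $Y$ varies at most logarithmically. The amplitude $Y$ has no limit as $T\to0$, but its distribution over fields has one, which we determine. We also prove that dilution produces jumps in any finite-range spin model conserving $S^z$, in any dimension, wherever the magnetization of the pure model varies with the field.

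## 1. Introduction

The Bethe ansatz solution of the spin one-half XXZ chain [1] made it the standard example of an interacting system with an extended critical phase. For $l$ spins with free ends the Hamiltonian is, in units of the exchange,

$$\mathcal H_l=\sum_{i=1}^{l-1}\left(s^x_is^x_{i+1}+s^y_is^y_{i+1}+\Delta s^z_is^z_{i+1}\right)-h\sum_{i=1}^l s^z_i. \tag{1}$$

We take $\Delta\ge0$. The critical phase occupies the interval $h_c<h<1+\Delta$, where $h_c=0$ for $\Delta\le1$. Across it the ground-state density $q(h)$ of down spins falls continuously from $1/2$ to $0$.

Let each site be magnetic independently with probability $p$, $0<p<1$. An extensive quantity $X$, taken per site, is then a sum over segments,

$$X=\sum_{l\ge1}w_lX_l,\qquad w_l=(1-p)^2p^l. \tag{2}$$

Timonin [2] evaluated such sums at $\Delta=0$. He found magnetization jumps at all rational $q(h)$. At irrational $q(h)$ he noted that the susceptibility $\chi$, entropy $S$ and specific heat $C$ vanish as $T\to0$, but gave no rate. He also conjectured jumps in other gapless chains and ladders, and possibly in planar models.

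For interacting chains, magnetization steps of short segments have been computed and measured [3], and the averaged susceptibility has been studied by field theory [4]. At zero field Wessel and Haas [5] combined gaps of order $1/l$ with the weights $w_l$. Their scaling argument gives $\ln C\propto-T^{-1/2}$.

Here we prove that a typical field gives a different law,

$$-\ln X=T^{-1/3+o(1)},\qquad X=T\chi,\ S,\ C. \tag{3}$$

The exponent has a simple origin. Segments with $l\le L$ have of order $L^2$ crossings, so a typical field should lie within $L^{-2}$ of one of them. Balancing $p^L$ against $\exp(-1/L^2T)$ gives $L\sim T^{-1/3}$.

A proof must locate the crossings far more accurately than their spacing $1/l$, and must exclude all other low levels. Section 2 does this. Section 3 derives the precise forms of (3), Eqs. (24), (25) and (27), which to our knowledge are new even at $\Delta=0$. Section 4 proves the conjecture of Ref. [2] for variation of the field.

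## 2. Levels of finite segments

Let $E_{l,n}$ be the lowest energy at $h=0$ with $n$ down spins. We identify low levels with Bethe states by continuation from $\Delta=0$, as was done for periodic ground states in Refs. [1, 6]. Since we also need the first excited level, we begin by showing that it is never degenerate.

### Non-degeneracy

Let $0<n<l$, and label the states by the positions $x_1<\dots<x_n$ of down spins. After every second spin is rotated by $\pi$ about the $z$ axis, the Hamiltonian is $V-A/2$ plus a constant. Here $A$ moves one particle by one step, and

$$V(x)=\Delta\sum_j\delta_{x_{j+1},x_j+1}+\frac\Delta2\left(\delta_{x_1,1}+\delta_{x_n,l}\right).$$

By the Perron–Frobenius theorem the ground state $\psi$ is unique and positive. Extend it by zero to $\mathbb Z^n$. It satisfies

$$\psi(x\vee y)\,\psi(x\wedge y)\ge\psi(x)\,\psi(y), \tag{4}$$

where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

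Indeed, property (4) holds for non-negative functions of one coordinate and for log-concave functions of a difference of coordinates. It survives products, limits and summation over coordinates [7]. Let $W=e^{-\tau V}$ on allowed configurations and $W=0$ elsewhere. Each distance $x_{j+1}-x_j$ enters $W$ through the sequence $\dots,0,0,e^{-\tau\Delta},1,1,\dots$, which is log-concave because $\Delta\ge0$. Put $g(0)=1$, $g(\pm1)=\tau/2$ and $g=0$ otherwise. For small $\tau$ the kernel $W(x)\prod_jg(x_j-x'_j)$ then has property (4) in $(x,x')$. On allowed configurations it equals $1-\tau(V-A/2)+O(\tau^2)$. Applying it $t/\tau$ times to $W$, and letting first $\tau\to0$ and then $t\to\infty$, we obtain (4).

Consider the Markov process which jumps from $x$ to $x\pm e_j$ at rate $\psi(x\pm e_j)/2\psi(x)$. The eigenvalues of its generator $\mathcal L$ are minus the excitation energies. Run two copies from $x\le y$. When their $j$-th particles are on the same site, let them jump together at the smaller of the two rates, and separately at the excess rate. Otherwise let them jump independently. If $x_j=y_j$, then by (4) the lower copy has the smaller rate to the right and the larger rate to the left. So the order is preserved, and $e^{t\mathcal L}$ maps increasing functions to increasing ones.

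Let $f$ be an increasing eigenfunction. Call a pair $(x,x+e_j)$ an edge of type $(j,x_j)$, and call it flat if $f$ is equal at its two ends. If the copies start from a flat edge, the non-negative difference of their $f$ values has zero mean at all times. Hence it vanishes on every pair they can reach.

Joint jumps of the other particles connect all edges of one type, so flatness depends only on the type. From a suitable edge of type $(j,m)$, one jump in one copy produces a pair enclosing an edge of any adjacent type that exists:

- type $(j,m\pm1)$ arises when particle $j$ moves away from its partner;
- type $(j\pm1,m\pm1)$ arises when a neighbor jumps to the site which is blocked in the other copy.

These steps connect all types. Thus one flat edge forces $f$ to be constant.

Increasing functions span the whole space. So one of them, $f_0$, has a nonzero projection $f$ on the eigenspace of the lowest excitation energy $\omega$. As usual for monotone processes [8], $f=\lim_{t\to\infty}e^{\omega t}(e^{t\mathcal L}f_0-\langle f_0\rangle)$ is increasing. It is not constant, so it has no flat edge. Suppose $\tilde f$ were an independent vector of the same eigenspace. Take the $t$ of smallest modulus for which $f-t\tilde f$ has a flat edge. This function is an increasing non-constant eigenfunction, a contradiction.

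Therefore *for $\Delta\ge0$ the two lowest levels with given $n$ are non-degenerate, and hence analytic in $\Delta$.*

### Bethe equations

Define the momentum $k(\lambda)$ by $k'=\Delta+\cos k$, $k(0)=0$, for $|\lambda|<B_0$. Here $B_0=\infty$ for $\Delta\le1$, and $B_0=\pi/\sqrt{\Delta^2-1}$ for $\Delta>1$. The scattering phase of $k=k(\lambda)$ and $\tilde k=k(\mu)$ is

$$\theta(\lambda-\mu)=2\arg\left[\cos\frac{k+\tilde k}2+\Delta e^{i(k-\tilde k)/2}\right].$$

With this normalization of $\lambda$, both functions are analytic in $\Delta$, also at $\Delta=1$.

Put $\eta=1/l$, $\lambda_{-j}=-\lambda_j$, $\lambda_0=0$, and similarly for the integers $I_j$. The Bethe equations and energy for free ends [9] then read

$$2k(\lambda_j)+\eta G(\lambda_j)-\eta\sum_{i=-n}^n\theta(\lambda_j-\lambda_i)=2\pi\eta I_j,\qquad G(\lambda)=2k(\lambda)+\theta(\lambda)-\theta(2\lambda), \tag{5}$$

$$E=\frac{\Delta(l-1)}4+\frac{1+\Delta}2-\frac12\sum_{j=-n}^nk'(\lambda_j). \tag{6}$$

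The Bethe vector is analytic in the roots and in $\Delta$. It satisfies the eigenvalue equation when (5) holds. At $\Delta=0$, for distinct $k_j\in(0,\pi/2)$, it is a nonzero multiple of the free-fermion determinant.

Let $K=\theta'/2\pi$, and let $\hat K$ be convolution with $K$ on $[-B,B]$. We use the following facts from Ref. [1] and Ref. [10], Section 1.

1. $K$ is even and non-negative, and $\int_{-B}^BK(\lambda-\mu)d\mu<1$ for $B<B_0$.
2. At $B=B_0$ one has $(1+\hat K)^{-1}=1-\hat R$, where $\hat R$ is convolution with a function $R$ of integral at most $1/2$. For $\Delta>0$, $R$ is a convolution of two positive even functions decreasing on $(0,B_0)$, so it shares these properties. For $\Delta>1$ all these functions have period $2B_0$.
3. The function $\rho_*=(1-\hat R)k'/2\pi$ is a scaled hyperbolic secant for $\Delta\le1$ and a scaled Jacobi dn for $\Delta>1$. Its integral is $1/2$, and $\rho_*'<0$ on $(0,B_0)$.

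Define the root density, dressed charge and dressed energy by

$$(1+\hat K)\rho=\frac{k'}{2\pi},\qquad(1+\hat K)Z=1,\qquad\varepsilon=hZ-2\pi\rho,\qquad h=\frac{2\pi\rho(B)}{Z(B)}. \tag{7}$$

Since $\varepsilon(\pm B)=0$, differentiation gives $(1+\hat K)\varepsilon'=-k''$.

A solution of $(1+\hat K)f=f_0$, continued by this equation to $|\lambda|<B_0$, obeys

$$f(\lambda)=(1-\hat R)f_0(\lambda)+\int_{B<|\mu|<B_0}R(\lambda-\mu)f(\mu)\,d\mu. \tag{8}$$

Iteration of (8) shows that $\rho>0$ and $Z>0$. On odd functions its kernel is $R(\lambda-\mu)-R(\lambda+\mu)\ge0$ for $0<\lambda,\mu<B_0$. Hence also $\varepsilon'(B)\ge-2\pi\rho_*'(B)>0$.

For even $f_0,g_0$ with solutions $f,g$, differentiation of the integral equation gives

$$\frac d{dB}\int_{-B}^Bfg_0\,d\lambda=2f(B)g(B). \tag{9}$$

So $q=\int_{-B}^B\rho$ has $dq/dB=2Z(B)\rho(B)$, while $\varepsilon(B)=0$ gives $dh/dB=-\varepsilon'(B)/Z(B)$. The velocity and susceptibility of the pure chain are therefore

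$$v=\frac{\varepsilon'(B)}{2\pi\rho(B)}>0,\qquad\chi_0=-\frac{dq}{dh}=\frac{Z(B)^2}{\pi v}>0. \tag{10}$$

Any of $B$, $q$, $h$ parametrizes the critical phase analytically. We need two more functions,

$$a=\frac1{4\pi}\int_{-B}^BZ\,G'\,d\lambda,\qquad b=\frac\pi{24}\frac d{dh}\Big[v\left(Z(B)^{-2}-1\right)\Big]. \tag{11}$$

### Solution for large $l$

The estimates below are uniform when $\Delta$ is bounded and $r=(n+\frac12)/l$ stays in a compact part of $(0,1/2)$. Put

$$\rho_\eta=(1+\hat K)^{-1}\frac{k'+\eta G'/2}{2\pi},$$

and fix $B$ by $r=\int_{-B}^B\rho_\eta=q+\eta a$. Define points $\mu_j$ by $2\int_0^{\mu_j}\rho_\eta=\eta j$. For smooth $f$ the midpoint Euler–Maclaurin formula gives

$$\eta\sum_{j=-n}^nf(\mu_j)=2\int_{-B}^Bf\rho_\eta\,d\lambda-\eta^2\frac{f'(B)-f'(-B)}{48\rho_\eta(B)}+O(\eta^4). \tag{12}$$

Within $O(\eta)$ of these points, the Jacobian of the left side of (5) is the symmetric matrix

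$$\mathcal J_{ji}=\left[4\pi\rho(\mu_j)+O(\eta)\right]\delta_{ji}+2\pi\eta K(\mu_j-\mu_i)+O(\eta^2). \tag{13}$$

Divide its $i$-th column by $4\pi\rho(\mu_i)$. The result is the unit matrix plus a matrix whose absolute row sums are $\int_{-B}^BK(\mu_j-\mu)d\mu+O(\eta)$. By fact 1, $\mathcal J^{-1}$ is bounded in the maximum norm uniformly in large $l$. The second derivative of the left side of (5) is uniformly bounded in that norm as well.

The inverse function theorem thus applies in a ball around $(\mu_j)$ whose radius is independent of $l$. It gives a unique solution in this ball for each of the choices

$$(I_1,\dots,I_n)=(1,\dots,n),\qquad(1,\dots,n-1,n+1).$$

The distance of the solution from any trial point in the ball is bounded by a constant times the residual. The solutions are odd in $j$ by uniqueness, and analytic in $\Delta$. Their roots are distinct because the $I_j$ are.

Near $\Delta=0$ these solutions give the two lowest levels with $n$ down spins. Both the levels and the expressions (6) are analytic, so they coincide on the whole range of $\Delta$.

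For the ground state, Eq. (12) shows that the points $\mu_j+\eta^2u(\mu_j)$ solve (5) up to $O(\eta^4)$ if

$$(1+\hat K)(\rho_\eta u)=\frac{K(\lambda-B)-K(\lambda+B)}{96\rho_\eta(B)}.$$

The true roots are therefore within $O(\eta^4)$ of these points. Insert them in (6) and use (12) again. Since

$$-\int_{-B}^B k''\rho_\eta u\,d\lambda=\frac{(\hat K\varepsilon')(B)}{48\rho_\eta(B)}=-\frac{k''(B)+\varepsilon'(B)}{48\rho_\eta(B)},$$

we get

$$E_{l,n}=\frac{\Delta(l-1)}4+\frac{1+\Delta}2-l\int_{-B}^Bk'\rho_\eta\,d\lambda-\frac{\eta\,\varepsilon'(B)}{48\rho_\eta(B)}+O(\eta^3). \tag{14}$$

The last explicit term is $-\pi v\eta/24$ to leading order. The integral and the coefficient of $\eta$ are smooth functions of $(r,\eta)$. By (9), the $r$-derivative of the integral is exactly $h(B)$.

The lowest levels with $n-1$ and $n$ down spins cross at the field $h_{l,n}=E_{l,n-1}-E_{l,n}$. This is a central difference of (14) about $r=n/l$, so

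$$h_{l,n}=h(B)+\frac{\eta^2}{24}\frac d{dq}\left(\frac{dh}{dq}+\pi v\right)+O(\eta^3),\qquad\frac nl=q(B)+\eta a(B).$$

Eliminating $B$ with the help of (10), we arrive at the *quantization rule*

$$n=F_l(h_{l,n})+O(l^{-2}),\qquad F_l(h)=l\,q(h)+a(h)+\frac{b(h)}l. \tag{15}$$

At $\Delta=0$ we have $a=q$ and $b=0$, which is the rule $q=n/(l+1)$ of Ref. [2].

Now let $z_j=O(\eta)$ be the difference between the excited and ground-state roots. Subtracting their equations gives $\bar{\mathcal J}z=2\pi\eta(e_n-e_{-n})$, where the averaged Jacobian $\bar{\mathcal J}$ has the form (13). Solving with its diagonal part alone leaves a residual $O(\eta^2)$. Hence $z_j=O(\eta^2)$ for $|j|<n$, and $\sum_j|z_j|=O(\eta)$.

The vector $y_j=\varepsilon'(\mu_j)/4\pi\rho(\mu_j)$ satisfies $(\bar{\mathcal J}y)_j=-k''(\mu_j)+O(\eta)$. So by (6) the gap at fixed $n$ is

$$\omega=\tfrac12\,y\cdot\bar{\mathcal J}z+O(\eta^2)=\frac{\pi v}l+O(l^{-2}). \tag{16}$$

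The terms $-\pi v/24l$ and $\pi v/l$ are those predicted by conformal invariance [9], and the boundary term $a$ occurs in formal calculations of the boundary susceptibility [11]. Rigorous expansions for the periodic chain are given in Ref. [10]. We need in addition the remainder bound in (15) and the fact that no excitation with the same $n$ lies below (16).

## 3. Thermodynamics of critical phase

Fix a compact interval $U$ of fields inside the critical phase. Below, $c$ denotes various positive constants.

The energy $E_{l,n}/l$ converges uniformly to a convex function of $n/l$ [1], which by (10) is strictly convex on $(0,1/2)$. So for $h\in U$, states with $n/l$ outside a small neighborhood of $q(U)$ lie at least $cl$ above the ground state. Inside that neighborhood, Eq. (15) gives $h_{l,n}-h_{l,n+1}=[1+O(1/l)]/l\chi_0$.

Let $\delta_l(h)$ be the distance from $h$ to the nearest $h_{l,n}$. Together with (16), these facts give the following picture for all $l$ above some $l_0$.

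*The ground-state transitions of a segment in $U$ occur exactly at the fields (15), and each contributes $w_l$ to the magnetization jump. One level, whose spin differs by one, lies $\delta_l$ above the ground state. All remaining levels lie at least $c/l$ above the ground state.*

With $\|\cdot\|$ the distance to the nearest integer, Eq. (15) gives

$$\delta_l(h)=\frac{\|F_l(h)\|}{l\chi_0(h)}\left[1+O(1/l)\right]+O(l^{-3}). \tag{17}$$

For $l\le c_1T^{-1/2}$ with small $c_1$, the remaining levels have total Boltzmann weight at most $2^le^{-c/lT}\le e^{-c/\sqrt T}$. Longer segments have total weight $O(e^{-c/\sqrt T})$ in (2). Energies and spins add only factors polynomial in $l$ and $1/T$. Hence, uniformly on $U$,

$$X=\sum_{l<l_0}w_lX_l+\sum_{l\ge l_0}w_l\,f_X\!\left(\frac{\delta_l}{2T}\right)+O\!\left(e^{-c/\sqrt T}\right), \tag{18}$$

$$f_{T\chi}(u)=\frac1{4\cosh^2u},\qquad f_S(u)=\ln(2\cosh u)-u\tanh u,\qquad f_C(u)=\frac{u^2}{\cosh^2u}.$$

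Each of these functions satisfies

$$c\min(1,u^2)\,e^{-2u}\le f_X(u)\le c^{-1}(1+u^2)\,e^{-2u}. \tag{19}$$

Apart from finitely many fields, the short segments have unique ground states, and the first sum in (18) is $O(e^{-c(h)/T})$. The second sum is governed by

$$\Phi(h,T)=\min_{l\ge l_0}\left[\kappa l+\frac{\delta_l(h)}T\right],\qquad\kappa=\ln\frac1p. \tag{20}$$

### The exponent

A segment has at most $l$ crossings, so

$$\operatorname{meas}\{h\in U:\delta_l(h)\le t\}\le2lt. \tag{21}$$

Let $s\ge1$. If $\Phi\le T^{-1/3}/s$, then some $l\le T^{-1/3}/\kappa s$ has $\delta_l\le T^{2/3}/s$. By (21), such fields have measure $O(s^{-3})$.

For the opposite bound put $L=sT^{-1/3}$. Dirichlet's theorem gives an irreducible fraction $m/d$ with $d\le L$ and $|q-m/d|\le1/dL$. The values of $q$ for which $d\le L/s^3$ have measure at most $2/s^3$. By (10), the corresponding fields have measure $O(s^{-3})$.

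At any other field, let $l$ run over $d$ consecutive integers in $[L,2L+1]$. Modulo one, the numbers $lq+a$ lie within $1/L$ of $d$ equally spaced points. So one of these $l$ has $\|F_l\|=O(1/d)$. By (17) it has $\delta_l=O(s^3/L^2)$, whence $\Phi=O(sT^{-1/3})$.

Thus, uniformly in small $T$,

$$\operatorname{meas}\left\{h\in U:\ T^{1/3}\Phi\notin[1/s,\,s]\right\}=O(s^{-3}). \tag{22}$$

Apply the Borel–Cantelli lemma with $T=2^{-j}$ and $s=j^\gamma$, where $\gamma>1/3$. Between consecutive values of $T$ the function $\Phi$ changes at most twofold. So at almost every $h$, $T^{1/3}\Phi$ eventually lies between $|\ln T|^{-\gamma}$ and $|\ln T|^{\gamma}$, for every $\gamma>1/3$. The same lemma and (21) give $\delta_l\ge c(h)\,l^{-5/2}$ for almost every $h$.

Consider such a field. The first sum and the remainder in (18) are negligible, since $\Phi=o(T^{-1/2})$. By (19), the minimizing $l$ alone contributes at least $c(h)\Phi^{-5}e^{-\Phi}$. Each $l\le2\Phi/\kappa$ contributes $O(\Phi^2e^{-\Phi})$, and all larger $l$ together contribute $O(e^{-2\Phi})$. Therefore

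$$\ln X=-\Phi+O(|\ln T|). \tag{23}$$

The minimizing $l$ tends to infinity as $T\to0$. Since $\delta_l\ge c(h)l^{-5/2}$, the errors in (17) are then relatively small. As $U$ was arbitrary, we have proved the main result.

*Let $\Delta\ge0$, $0<p<1$, and let $X$ be any of $T\chi$, $S$, $C$. For almost every $h\in(h_c,1+\Delta)$, every $\gamma>1/3$ and all sufficiently small $T$,*

$$T^{-1/3}|\ln T|^{-\gamma}\le-\ln X\le T^{-1/3}|\ln T|^{\gamma}. \tag{24}$$

*More precisely, with $\chi_0$, $a$, $b$ given by (10) and (11),*

$$-\ln X=[1+o(1)]\,\min_{l\ge l_0}\left[\,l\ln\frac1p+\frac{\|lq+a+b/l\|}{l\chi_0T}\right]. \tag{25}$$

### The amplitude

In the variables $x=lT^{1/3}$ and $y=(lq+a-n)T^{-1/3}$, the minimum (25) is taken over the points with $x>0$ of

$$\Lambda_T=\left\{\left(lT^{1/3},\,(lq+a-n)T^{-1/3}\right):\ l,n\in\mathbb Z\right\}. \tag{26}$$

This is a translated planar lattice with unit cell area. At $\Delta=0$ we have $a=q$, and a negligible shift of $x$ by $T^{1/3}$ makes it a lattice through the origin.

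For $\Delta>0$ the function $a(q)$ is not linear. To see this, note that as $q\to0$,

$$\frac aq\to\frac{G'(0)}{2k'(0)}=\frac{2+\Delta}{2+2\Delta}\in\left(\tfrac12,1\right).$$

As $q\to1/2$, Eq. (8) and dominated convergence give $a\to G(B_0)/[2\pi(1+\int K)]$. There are two cases:

- For $\Delta=\cos\zeta$ one has $\int K=1-2\zeta/\pi$ and $G(B_0)=2(\pi-\zeta)$, so $a/q\to1$.
- For $\Delta>1$ one has $\int K=1$ and $G(B_0)=\pi$, so $a/q\to1/2$.

Neither limit equals the initial slope. Being analytic, $a(q)$ meets each straight line only in a discrete set.

The space of translated unit-area lattices carries an invariant probability measure, and so does the space of unit-area lattices through the origin. We use two theorems on (26) as $T\to0$, with $q$ uniform in $[0,1]$:

- If $a=0$, the lattices become distributed according to the second measure [12].
- If $a(q)$ is continuously differentiable, has period one and agrees with no linear function on a set of positive measure, they become distributed according to the first measure [13].

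For $\Delta>0$ we extend our $a$ from $q(U)$ to such a periodic function.

Both statements persist when $q$ is restricted to a subinterval. Indeed, any limit of the restricted distribution is a probability measure bounded by a multiple of the invariant one. It is unchanged by the shears $(x,y)\to(x,y+tx)$, since these are induced, up to $O(T^{1/3})$, by $q\to q+tT^{2/3}$. The shears act ergodically, so the limit is the invariant measure. Consequently, if $h$ is drawn from any probability density, $\Lambda_T$ converges to a random lattice $\Lambda$ independent of $h$.

Up to the errors in (17), the event $T^{1/3}\Phi<s$ means that the lattice meets the region

$$x>0,\qquad|y+b/x|<\chi_0\,x\,(s-\kappa x),$$

whose area is $\chi_0s^3/3\kappa^2$. It suffices to treat bounded densities supported in $U$. The part $x<\xi$ of the region contributes probability $O(s\xi^2)$. At finite $T$ this follows from (21). In the limit it holds because the mean number of nonzero lattice points in a set equals its area [14].

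The part $x\ge\xi$ is bounded, and its boundary almost surely contains no lattice point. On it the errors in (17) contribute $o(1)$. Letting $T\to0$ and then $\xi\to0$, and using (23), we obtain the limit law.

*For $h$ drawn from any probability density on the critical phase, $-T^{1/3}\ln X$ converges in distribution to*

$$Y=\min_{(x,y)\in\Lambda,\ x>0}\left[\,x\ln\frac1p+\frac{|y+b(h)/x|}{\chi_0(h)\,x}\right]. \tag{27}$$

*Here $\Lambda$ is a random translated lattice for $\Delta>0$, and a random lattice through the origin for $\Delta=0$.*

At each $h$ and $s>0$ we have $0<\operatorname{Prob}(Y<s)\le\chi_0s^3/3\kappa^2$. Suppose $T^{1/3}\ln X$ converged on a set of fields of positive measure, and apply (27) to its subsets. The first inequality forces the limit to vanish almost everywhere on this set, while the second forbids it. So *at almost every fixed field $T^{1/3}\ln X$ has no limit.*

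## 4. Other dilute magnets

The existence of jumps does not require integrability. Take spins of any magnitude on a periodic lattice in any dimension. Let the interaction be periodic and of finite range, with each term conserving $S^z$. Dilution deletes every term which touches an empty site. The averaged ground-state energy per site, $e_p(h)$, is concave, and the magnetization is $-e_p'(h)$. We adapt the isolated-cluster argument used for the density of states in quantum percolation [15].

Suppose the magnetization of the pure system is not constant on an open interval of fields, so that $e_1$ is not linear there. The ground-state energy $E_Q(h)$ of a filled box $Q$ satisfies $E_Q/|Q|\to e_1$. So for some box $E_Q$ is not linear on this interval either. It is a minimum of finitely many linear functions whose slopes differ by integers. Hence its slope drops by at least one at some field $h_*$ in the interval.

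Tile the lattice with larger boxes $Q'$, each containing a copy of $Q$ and all sites which interact with that copy. With probability $P=p^{|Q|}(1-p)^{|Q'|-|Q|}$ the copy is filled and the rest of its tile is empty. Such copies decouple from all other spins, so $e_p-PE_Q/|Q'|$ is still concave. The magnetization therefore jumps at $h_*$ by at least $P/|Q'|$.

Thus *for every $0<p<1$, even above the percolation threshold, the jumps are dense wherever the magnetization of the pure system is strictly increasing.* This covers the chains, ladders and planar models discussed in Ref. [2], in all their phases where the magnetization varies with the field.

## 5. Conclusions

The level crossings of the dilute XXZ chain obey the rule (15), which replaces the condition of rational $q$ valid for free fermions. At almost every field of the critical phase they determine the susceptibility, entropy and specific heat through Eqs. (24) and (25). The exponent $1/3$ is the same for all $\Delta\ge0$ and all dilutions. The amplitude is sensitive to the interaction, since any $\Delta>0$ changes the ensemble of lattices in (27).

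These results hold as $T\to0$ at fixed $p$. The range $-1<\Delta<0$ is not covered by (24)–(27), because the proof of (4) requires $\Delta\ge0$. Jumps under variation of the couplings, also suggested in Ref. [2], have not been considered here.
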